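\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Sharp spectral comparison for deep-water Stokes waves
at square indices, large indices and finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare the co-periodic spectrum of a deep-water Stokes wave with
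that of the differential operator obtained by putting $D$ in place of
$|D|$ in conformal coordinates. He and Cao found the first Taylor term
of the frequency difference, of order $\ep^{2j+2}$ in the amplitude, at
each fixed nonsquare Fourier index $j$. We extend their theorem to
square indices, where one of the two coefficients changes. We then give
asymptotic formulas on an amplitude interval independent of $j$. At
nonsquare indices the first Taylor term is accurate exactly when
$2^j\ep/j\to0$. For a Stokes wave of any amplitude the difference has a
definite sign and size $\exp(-2\sigma j+O(\sqrt j))$, where $\sigma$ is
the return time of a real ordinary differential equation. The
large-index formulas omit nearly double eigenvalues. These occur at
$O(\sqrt N)$ indices up to $N$, and at no large index for most small
amplitudes. The sixth-order detuning law holds for all $q\ge3$ on one
momentum interval.
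\end{abstract}

\section{Introduction}
In conformal coordinates, the only nonlocal part of the linearization
at a deep-water Stokes wave is the multiplier $|D|$. With
$D=-i\partial$ in its place, the co-periodic spectral problem becomes
an ordinary differential equation. We determine the error caused by
this replacement. The flat frequencies are $-j+w$, where $j\ge1$,
$\tau=\pm1$ and $w=\tau\sqrt j$. Let $\lambda_{j,\tau}$ and
$\lambda_{\to,j,\tau}$ be the physical and comparison frequencies with
label $(j,\tau)$. He and Cao \cite[Theorem~2.1]{HC} proved that, for
each nonsquare $j\ge2$,
\begin{equation}\label{eq:HC}
 \lambda_{j,\tau}-\lambda_{\to,j,\tau}
 =C_{j,\tau}\ep^{2j+2}+O_j(\ep^{2j+4})
\end{equation}
as the amplitude $\ep$ tends to zero, with an explicit $C_{j,\tau}$ of
sign $\tau$. Here the index may be a square, it may grow as
$\ep\to0$, and the wave need not be small.

\paragraph{Square indices.}
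The labels $(m^2,+)$ and $((m-1)^2,-)$ share a flat frequency. Their
branches separate at order $\ep^2$ and are coupled at order
$\ep^{2m+1}$. The first eigenfunction therefore contains the second
mode with weight of order $\ep^{2m-1}$, which is just enough to change
the leading coefficient. We compute the coupling for every $m$ and
prove \eqref{eq:HC} at every nonzero flat frequency $-j+w$. For example,
$C_{4,+}=2/405$, whereas the nonsquare formula would give $1/1440$.

\paragraph{The negative indices that carry the error.}
The coefficient in \eqref{eq:HC} comes from the Fourier index $-1$.
Once $j$ is about $\log_2(1/\ep)$, the index $-2$ contributes as much,
and for larger $j$ the main contribution moves further down. We sum all
these contributions in an explicit series. It gives the difference with
relative error $O(\ep^{1/20})$ for all $j\le\log^4(1/\ep)$.

\paragraph{Finite amplitude and a return in imaginary time.}
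Follow a surface particle from the crest in imaginary time. Its
conformal coordinate rises into the upper half-plane, turns at a branch
point of the wave, and comes back to the crest. Let $\sigma$ be the
normalized duration of this excursion. We prove that every other
surface particle takes longer to come back to the real axis, and deduce
that the comparison error decays in $j$ at the exact rate $2\sigma$.
For small waves, and for $\tau=-1$ at every amplitude, we obtain
\[
 \lambda_{j,\tau}-\lambda_{\to,j,\tau}
 \sim\tau\mathcal A\exp(-2\sigma j-2\sigma_1w)\qquad(j\to\infty)
\]
away from nearly double eigenvalues, with explicit $\mathcal A>0$ and
$\sigma_1$. The factorial decay of $C_{j,\tau}$ thus does not persist
at any nonzero amplitude.

\paragraph{Relation to earlier work.}
The comparison operator, the transport coordinate and the highest
harmonics of the small waves are taken from \cite{HC}. Appendix~B there
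gives remainder bounds at nonsquare indices on amplitude discs of
radius $O(j^{-1/4})$. An earlier comparison based on Fourier support,
for the Burgers--Hilbert equation, is in \cite{CCZ}. Berti, Corsi,
Maspero and Ventura \cite{BCMV} showed that in deep water the coupling
of colliding modes vanishes at its lowest possible order. The next
order was computed for the first collision in \cite{BMV}. Rodrigues,
Sun and Yang \cite{RSY} analyze the high-frequency spectrum of
finite-depth waves of arbitrary amplitude with approximations of
algebraic precision. The quantity computed here is exponentially small.

Several of our tools are known. The reduction of a Hill operator to two
modes in weighted Fourier spaces follows Kappeler and Mityagin
\cite{KM}, and we combine it with the Birman--Schwinger principle. The
Lagrangian form of the pressure condition, and the sign of its
coefficient, are basic in the work of Wu \cite{Wu}. Continuation of a
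Stokes wave through a complex differential equation was used by
Plotnikov and Toland \cite{PT}. The square-root branch point goes back
to Grant \cite{Grant}, and further sheets are studied in
\cite{CT,Lush}. Appendix~\ref{sec:app} proves the global property of the
second sheet that we need.

\paragraph{Organization.}
Section~\ref{sec:state} contains the statements.
Section~\ref{sec:complex} continues the coefficients to complex
arguments. Section~\ref{sec:red} expresses the frequency difference
through the comparison eigenfunction. Sections~\ref{sec:small}
and~\ref{sec:large} evaluate this expression for moderate and large
indices. Section~\ref{sec:cons} proves the corollaries and checks the
coefficients. The appendix locates the first return to the real axis.

\paragraph{Notation.}
Means $\av f$, Fourier coefficients $\widehat f(l)$ and the $L^2$ inner
product use normalized measure on $\mathbb R/2\pi\mathbb Z$. The $l$th
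Fourier mode is $e_l$, and $\|f\|_s=\sum_le^{s|l|}|\widehat f(l)|$.
The positive constants $c,C$ may change from line to line. For small
waves we put
\[
 L=\log(1/\ep),\qquad T=\tfrac32L,\qquad s_R=\log(R/\ep),
\]
and $f\lesssim g$ means $f\le CL^Cg$ with $C$ absolute. The absolute
constant $\ep_0>0$ is decreased finitely many times.

\subsection{Physical model and conventions}\label{sec:model}
Gravity is $1$ and the period is $2\pi$. A Stokes wave of speed $c_s>0$
is given by the boundary values $Z=X+iY$ of a conformal map of the
lower half-plane onto the fluid. The function $Z(y)-y$ is bounded,
periodic and holomorphic across the real axis, $X$ is odd, $Y$ is even,
and
\begin{equation}\label{eq:wave}
 (c_s^2-2Y)|Z'|^2=c_s^2,\qquad Y'<0\ \text{on }(0,\pi),\qquad
 |Y'|<\tfrac{11}{18}X'.
\end{equation}
The slope condition follows from Amick's bound of $31.15^\circ$ for the
inclination \cite{Amick}, since $\tan31.15^\circ<0.605$. Thus every
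wave on the classical global branch \cite{Toland}, short of the extreme
wave, is included. Put
\[
 b=\frac{c_s}{|Z'|^2},\quad a=\frac{1+b(bY')'}{X'},\quad
 v=\av{1/b}^{-1},\quad F(y)=\int_0^y\frac vb,\quad
 \kappa\circ F=\frac{va}b .
\]
The transport coordinate is $z=F(y)$, with inverse $y(z)$. Up to sign,
$z/v$ is the time along the path of a surface particle. Define the
bounded map $B:H^{1/2}\to\ell^2$ by
\begin{equation}\label{eq:B}
 (Bp)_k=\sqrt{2k}\;\widehat{p\circ F}(-k)
 =\frac{\sqrt{2k}}{2\pi}\int_{-\pi}^{\pi}p(z)e^{iky(z)}y'(z)\,dz,
 \qquad k\ge1,
\end{equation}
and consider on $L^2\times L^2$, with domain $H^1\times H^1$,
\[
 A_\alpha=\begin{pmatrix}vD&D+\alpha B^*B\\ \kappa&vD\end{pmatrix},
 \qquad 0\le\alpha\le1 .
\]
The nonzero spectrum of the physical linearization in the moving frame
is that of $iA_1$, with multiplicities, and $A_0$ is the comparison
operator \cite[Section~3]{HC}. The changes of variables involved are
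exact and do not use smallness. A \emph{frequency} is minus an
eigenvalue of $A_1$ or $A_0$.

Small waves are parametrized by the coefficient $\ep$ of $\cos y$ in
$Y$, called $e$ in \cite{HC}. We use three facts from
\cite[Section~3.2, Lemma~4.1 and the proof of Lemma~4.5]{HC}.
\begin{itemize}
\item[(F1)] The functions above are analytic in $\ep$ on a fixed complex
strip. The families $A_0,A_1$ are analytic on their common domain, and
$\ep\mapsto-\ep$ acts as translation by $\pi$.
\item[(F2)] Up to $O(\ep^4)$ one has $c_s=1+\ep^2/2$, $v=1-\ep^2/2$ and
$\kappa=1+2\ep^3\cos z$. The momentum per period length is
$I=\ep^2/2+O(\ep^4)$.
\item[(F3)] The $l$th Fourier coefficients of $Y$ and of $y(z)-z$ are
$\ep^{|l|}$ times even analytic functions of $\ep$. The monomials
$\ep^le^{-ilz}$, $l\ge1$, in $y(z)-z$ add up to $-i\ep e^{-iz}$.
\end{itemize}

\section{Spectral comparison and detuning}\label{sec:state}
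\subsection{All indices and the uniform series}
The label $(1,+)$ has frequency zero and is excluded throughout. Put
$\gamma_{l,k}=l\,k^{l+k}/(l+k)!$ and
\[
 \Gamma_k=\begin{cases}
 \gamma_{j,k}+\dfrac{m}{(2m-1)\,(2m-1)!}\,\gamma_{(m-1)^2,k}
   &\text{if $j=m^2$ and $\tau=+1$},\\[2mm]
 \gamma_{j,k}&\text{otherwise}.\end{cases}
\]
For $|\ep|<e^{-1}$ define
\begin{equation}\label{eq:S}
 S_{j,\tau}(\ep)=\frac1w\sum_{k\ge1}\frac{\Gamma_k^2}{k}\,
 \frac{(j-w+k)^2+k}{(j-w+k)^2-k}\;\ep^{2j+2k}.
\end{equation}

\begin{theorem}[All indices]\label{thm:index}
For every label $(j,\tau)$, both operators have an even analytic
frequency branch $-j+w+j\ep^2/2+O_j(\ep^4)$, simple and real for small
real $\ep\ne0$. These branches satisfy \eqref{eq:HC} with
\[
 C_{j,\tau}=\frac{\Gamma_1^2}{w}\Bigl(1+\frac2{(j+1-w)^2-1}\Bigr)\ne0 .
\]
\end{theorem}

\begin{theorem}\label{thm:series}
These branches continue as simple real frequencies to the range
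$0<\ep\le\ep_0$, $j\le L^4$. In that range, with an absolute constant,
\[
 \lambda_{j,\tau}-\lambda_{\to,j,\tau}
 =S_{j,\tau}(\ep)\bigl(1+O(\ep^{1/20})\bigr).
\]
\end{theorem}

\subsection{Large indices at any amplitude}
For $\Im y\ge0$ let $U(y)=\overline{Z'(\bar y)}$. This function is
positive on the imaginary axis. Let $h(s)$ solve
\begin{equation}\label{eq:h}
 v^2h''=\frac v{c_s}U(ih)\,h'-\frac1{U(ih)},\qquad
 h(0)=0,\quad h'(0)=\frac{b(0)}v .
\end{equation}
Section~\ref{sec:complex} shows that $h$ has a first positive zero
$\sigma$, that $\chi=h''(\sigma)/h'(\sigma)>0$, and that $\kappa$
continues analytically to a positive function on $[0,i\sigma]$. Put
$\rho=\kappa/v^2$, $\mu=\av\rho$, $d=\av{\sqrt\rho}$ and
\[
 \sigma_1=\int_0^\sigma\!\bigl(\sqrt{\rho(is)}-d\bigr)ds,\quad
 \sigma_2=\int_0^\sigma\!\bigl(\rho(is)-\mu\bigr)ds,\quad
 \mathcal A=\frac12\sqrt{\frac{\kappa(i\sigma)}{\pi\chi}}\;
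 e^{d\sigma_1-\sigma_2}.
\]

Certain labels with large $j$ are called \emph{exceptional}; the
definition is \eqref{eq:exc}. At such a label each operator has two
frequencies, counted with multiplicity, in a common disc of radius
$v\exp(-j^{1/3})$. There $\lambda_{j,\tau}$ denotes either of the two
physical ones.

\begin{theorem}[All amplitudes]\label{thm:amp}
Fix a Stokes wave. Only $O(\sqrt N)$ labels with $j\le N$ are
exceptional. For every other label with $j$ large there is a simple
real comparison frequency
\[
 \lambda_{\to,j,\tau}=v\bigl(-j+wd+\tfrac12(\mu-d^2)\bigr)+O(j^{-1/2})
\]
such that the nearest physical frequency $\lambda_{j,\tau}$ is simple
and real, and
\begin{equation}\label{eq:rate}
 \tau(\lambda_{j,\tau}-\lambda_{\to,j,\tau})
 =\exp\bigl(-2\sigma j+O(\sqrt j)\bigr).
\end{equation}
If $\tau=-1$, then as $j\to\infty$
\begin{equation}\label{eq:full}
 \lambda_{j,\tau}-\lambda_{\to,j,\tau}
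 =\tau\mathcal A\exp(-2\sigma j-2\sigma_1w)\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:unif}
For $0<\ep\le\ep_0$, formula \eqref{eq:full} holds for both signs at
every nonexceptional label with $j>L^4$. The term $o(1)$ tends to zero
as $j\to\infty$, uniformly in $\ep$. As $\ep\to0$,
\[
 \sigma=L+\log L+o(1),\qquad |\sigma_1|\lesssim\ep,\qquad
 \mathcal A\to1/(2\sqrt\pi).
\]
Almost every amplitude in $(0,\ep_0]$ has finitely many exceptional
labels. The amplitudes $\ep'\le\ep$ that have an exceptional label with
$j>\log^4(1/\ep')$ form a set of measure at most $\exp(-L^{4/3}/2)$.
\end{theorem}

Outside this last set, whose measure is smaller than every power of
$\ep$, Theorems~\ref{thm:series} and~\ref{thm:unif} give the difference
at all labels at once, with a relative error that tends to zero with
the amplitude.

\begin{remark}
Two cases are left open. For large waves and $\tau=+1$ we prove
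\eqref{eq:rate} and the asymptotic formula \eqref{eq:general} in terms
of the comparison eigenfunction, but not the closed form
\eqref{eq:full}. At exceptional labels we have only the upper bound
given by the common disc.
\end{remark}

\subsection{Range of the Taylor term and uniform detuning}
\begin{corollary}\label{cor:range}
Let $\ep\to0$ along a sequence, with nonsquare $j=j(\ep)$, and suppose
that $(j,\tau)$ is not exceptional when $j>L^4$. Then
$\lambda_{j,\tau}-\lambda_{\to,j,\tau}\sim C_{j,\tau}\ep^{2j+2}$ if and
only if $2^j\ep/j\to0$.
\end{corollary}

\begin{corollary}\label{cor:det}
There are absolute constants $I_0,C>0$ such that, for every integer
$q\ge3$ and all $0<I\le I_0$,
\[
 |\lambda_{4q,+}-\lambda_{q,-}-3\lambda_{q,+}+6I^3|\le CI^4 .
\]
\end{corollary}
In \cite[Theorem~2.3 and Proposition~B.1]{HC} the detuning law requires
$q$ to be a nonsquare and $I\le c/q$.

\section{The transport coordinate in the complex domain}\label{sec:complex}
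\subsection{The equation of motion and the crest line}
Put $W=1/U$. On the real axis $U=X'-iY'$, and $U\to1$ at $i\infty$.
By \eqref{eq:wave} and the maximum principle, $\Re U>0$ in the closed
upper half-plane and $\Im U>0$ for $0<\Re y<\pi$. On the edges of this
half-strip $U$ is real. Hopf's lemma and the Cauchy--Riemann equations
give
\begin{equation}\label{eq:mono}
 \partial_hW(ih)>0,\qquad\partial_hW(\pi+ih)<0\qquad(h>0).
\end{equation}
On the real axis $b=(c_s^2-2Y)/c_s$ and $\overline U=c_sW/b$. Hence
$b'=i(\overline U-U)/c_s=i(W/b-U/c_s)$, and $Q(z)=b(y(z))$ satisfies
\begin{equation}\label{eq:sys}
 vy_z=Q,\qquad vQ_z=i\bigl(W(y)-QU(y)/c_s\bigr).
\end{equation}
This system is holomorphic near $\{\Im y\ge0\}\times\mathbb C$ and has
linear growth there.

Let a dot denote $b\partial_y$ on the real axis. Then $\dot Z=c_sW$ and
$|\dot Z|^2=c_s^2-2Y$. Differentiating the latter identity shows that
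$\ddot Z+i$ is a real multiple of $iZ'$. Its imaginary part gives
$\ddot Z+i=iaZ'$. Since $Z'=c_sW/b$, we obtain
\begin{equation}\label{eq:kappa}
 \kappa=\frac v{c_s}U(y)\bigl(1-ic_sQW'(y)\bigr)
 =\frac v{c_s}U+ivQ\frac{U'}U .
\end{equation}
Thus $\kappa$ continues together with $(y,Q)$.

\begin{lemma}\label{lem:crest}
The solution of \eqref{eq:h} has a first positive zero $\sigma$, and
$h'(\sigma)$, $h''(\sigma)$ are negative. One has $y(is)=ih(s)$ for
$0\le s\le\sigma$, and $\kappa>0$ on $\mathbb R\cup[0,i\sigma]$.
\end{lemma}
\begin{proof}
On the imaginary axis \eqref{eq:sys} is equivalent to \eqref{eq:h}.
With $N=Q-c_sW^2$ and $W_h=\partial_hW(ih)$ it reads
\[
 vh'=Q,\qquad vQ_s=UN/c_s,\qquad vN_s=UN/c_s-2c_sWW_hQ,\qquad N(0)=0 .
\]
By \eqref{eq:mono}, $N$ is negative and decreasing while $Q>0$. So $Q$
decreases to zero at a finite time $s_c$ and a height $h_c>0$.
Afterwards $vQ_s\le-W(0)$ as long as $h\ge0$. This proves the
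assertions on $h$.

The pressure $P(y)=\frac12c_s^2(1-|W(y)|^2)-\Im Z(\bar y)$ is periodic
and superharmonic. It vanishes on $\mathbb R$ and tends to $+\infty$ at
$i\infty$, so its upward derivative on $\mathbb R$ is positive. That
derivative is $\Re(U-ic_s^2\overline WW')=c_s\kappa/v$, because
$Q=c_s|W|^2$ there. Hence $\kappa>0$ on $\mathbb R$.

Now multiply \eqref{eq:kappa} by $W$ and take real parts. This gives
$c_s\Re(iW')<1/b\le1/b(0)$ on $\mathbb R$, and the maximum principle
gives $c_sW_h<1/b(0)$. On $[0,i\sigma]$ we have $Q\le b(0)$ and
$W_h\ge0$. So $1-c_sQW_h>0$, and $\kappa>0$.
\end{proof}

\begin{proposition}\label{prop:return}
The functions $y$ and $\kappa$ extend holomorphically to a neighborhood
of the strip $0\le\Im z\le\sigma$, and $\Im y(x+i\sigma)\ge cx^2$ for
$|x|\le\pi$.
\end{proposition}
The proof is in Appendix~\ref{sec:app}. It is the only place where the
constant $11/18$ is used.

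\subsection{Small waves in a wide strip}
Put $t=\ep e^{-iz}$, so that $|t|=R$ on the line $\Im z=s_R$.

\begin{lemma}\label{lem:wide}
There is $R_0\in(0,1)$ such that, for $0<\ep\le\ep_0$, the functions
$y$ and $\kappa$ extend to $|\Im z|\le s_{T+10}$. For
$R_0\le|t|\le T+10$,
\begin{gather*}
 y=z-it+O(\ep^2e^{|t|}),\qquad y_z=1-t+O(\ep^2e^{|t|}),\\
 \kappa=1+\ep^2(e^t-1)+O(\ep^4e^{2|t|}).
\end{gather*}
\end{lemma}
\begin{proof}
By (F1), (F3) and Schwarz's lemma, $U$ is holomorphic in
$\zeta=\ep e^{iy}$ on a fixed disc, with $U=1+\zeta+O(\zeta^2)$.
Likewise $y-z=\sum_{l\ge1}g_l(\ep^2)(t^l-(\ep^2/t)^l)$, where
$|g_l|\le C^l$ on a fixed disc, $g_1(0)=-i$, and $g_l(0)=0$ for $l>1$.
Hence $y_1=y-z+it$ and $Q_1=Q-1+t$ are $O(\ep^2)$ on a small fixed
circle $|t|=R_0$.

Integrate \eqref{eq:sys} upward along vertical lines, with $R=|t|$.
While $|y_1|,|Q_1|\le1$ we have
$\zeta=\ep^2t^{-1}e^{t+iy_1}=O(\ep^2e^R/R)$, and so
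\[
 R\partial_RQ_1=Q_1+O(\ep^2e^R),\qquad
 R\partial_Ry_1=iQ_1+O(\ep^2R).
\]
It follows that $Q_1,y_1=O(\ep^2e^R)$. This is $O(\ep^{1/2})$ for
$R\le T+10$, so the assumed bounds persist. Finally \eqref{eq:kappa}
and (F2) give $\kappa=1-\ep^2+\zeta-(1-t)\zeta+O(\ep^4e^{2R})$, which
is the stated formula. Parity covers the lower half of the strip.
\end{proof}

Let $t_\ep=L+\log L+o(1)$ be the large root of $te^{-t}=\ep$. The
series above shows that $h$ increases while $t\le R_0$. Beyond that,
$h=\log(t/\ep)-t+O(\ep^{1/2})$. Therefore
\begin{equation}\label{eq:sigma}
 \sigma=t_\ep+O(\ep^{1/2}),\qquad\ep e^\sigma=t_\ep+O(\ep^{1/2}),
 \qquad s_T-\sigma\to\log\tfrac32 .
\end{equation}

\section{Reduction to two modes and the comparison identity}\label{sec:red}
\subsection{The Hill form}
Write an eigenvalue of $A_\alpha$ as $vE$. The second row determines
the first component of an eigenvector in terms of the second, $p$.
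What remains is $\cL_\alpha(E)p=0$, where
\[
 \cL_\alpha(E)=(D-E)\rho^{-1}(D-E)-D-\alpha B^*B:H^1\to H^{-1}.
\]
This operator and $A_\alpha-vE$ are Fredholm of index zero. Since
$\cL_\alpha(E)^*=\cL_\alpha(\overline E)$, the spectrum is symmetric
about the real axis.

Conjugation by $\exp(iEz+\frac i2\int_0^z\rho)$ turns $\cL_0(E)$ into
$D\rho^{-1}D-\rho/4-E$. We follow it by the Liouville transformation
and restore periodicity. Put $\theta(z)=d^{-1}\int_0^z\sqrt\rho$ and
\begin{equation}\label{eq:U}
 (\cU_Eu)(z)=\sqrt{\theta'}\,
 \exp\Bigl(iE(z-\theta)+\frac i2\Bigl(\int_0^z\rho-\mu\theta\Bigr)\Bigr)
 u(\theta).
\end{equation}
Write $\rho^{1/4}\partial_\theta^2\rho^{-1/4}-d^2\rho/4=V_0+V(\theta)$,
where $V_0$ is constant and $V$ has mean zero. Then
$\cU_E^{-1}=\cU_{\overline E}^*$ and
\[
 \cL_0(E)=d^{-2}\,\cU_E\cM(E)\cU_E^{-1},\qquad \cM(E)=\Lambda(E)+V .
\]
Here $\Lambda(E)$ is the Fourier multiplier with symbol
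\[
 \Lambda_l(E)=(l-E-\mu/2)^2-\omega(E)^2,\qquad
 \omega(E)=\sqrt{d^2E-V_0}.
\]
With $c_0=d^2/4-\mu/2-V_0/d^2$, the zeros of $\Lambda_j$ are
\begin{equation}\label{eq:Ej}
 E_{j,\tau}=j-\tfrac12\mu-\tau\omega_{j,\tau},\qquad
 \omega_{j,\tau}=d\sqrt{j+c_0}-\tfrac12\tau d^2 .
\end{equation}

\begin{lemma}\label{lem:V}
For small waves,
\begin{equation}\label{eq:const}
 \|V\|_0=O(\ep^4),\quad vd=1+O(\ep^4),\quad
 \mu-d^2=\tfrac12\ep^6+O(\ep^8),\quad c_0=O(\ep^8).
\end{equation}
For $1\le R\le T+1$, the functions $\kappa-1$, $\theta'-1$ and
$\theta-z$ have modulus $\lesssim\ep^2e^R$ on $|\Im z|\le s_R$.
Moreover, for $n\ge1$,
\begin{equation}\label{eq:Vn}
 \|V\|_{s_R}\lesssim\ep^2e^R,\qquad
 \Bigl|\widehat V(\pm n)-\frac{n^2-1}{4\,n!}\ep^{n+2}\Bigr|
 \lesssim\ep^{n+4}e^{2R}R^{-n}.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:wide}, evenness and the maximum principle give
$\kappa-1=O(\ep^2e^R)$ on $|\Im z|\le s_{R+9}$. The bounds on $\theta$
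follow. Since $s_{R+1}-s_R\ge c/L$, Cauchy estimates between such
strips cost only powers of $L$. In particular $\theta$ is invertible,
and on $|\Im\theta|\le s_{R+1}$
\[
 V(\theta)=\tfrac14\bigl((D^2-1)\kappa\bigr)(\theta)+\text{constant}
 +O(L^C\ep^4e^{2R}).
\]
Taking Fourier coefficients and using Lemma~\ref{lem:wide} gives
\eqref{eq:Vn}. On a fixed strip, the same expansion and (F2) give
$V=O(\ep^4)$, because $(D^2-1)\cos z=0$.

Write $\rho=\mu(1+f)$, so that $\av f=0$ and
$f=2\ep^3\cos z+O(\ep^4)$. Up to $O(\ep^9)$,
\[
 d^2=\mu\bigl(1-\tfrac14\av{f^2}\bigr),\qquad
 V_0=\tfrac1{16}\av{f'^2}-\tfrac14d^2\mu\bigl(1+\tfrac12\av{f^2}\bigr).
\]
Hence $16c_0=\mu\av{f^2}-\mu^{-1}\av{f'^2}+O(\ep^9)$. This is
$O(\ep^8)$, since $\mu=1+O(\ep^2)$ and the first harmonic cancels in
$\av{f^2-f'^2}$. The remaining formulas follow from (F2) and evenness
in $\ep$.
\end{proof}

\subsection{Two modes}
We treat two regimes together.
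\begin{itemize}
\item[(S)] $0<\ep\le\ep_0$ and $j\le L^4$.
\item[(H)] $j$ is large, and either the wave is fixed, or
$0<\ep\le\ep_0$ and $j>L^4$.
\end{itemize}
In (H) fix a small $s_0>0$ such that the coefficients and the
coordinate changes are holomorphic on a strip of half-width $2s_0$, and
$\Im y\ge c$ on $\Im z=s_0$. For small waves all constants below are
independent of $\ep$.

Let $n\asymp\sqrt j$ be an integer nearest to $2\omega_{j,\tau}$, and
put $j'=j-\tau n$. As a polynomial in $l$, $\Lambda_l(E_{j,\tau})$ has
roots $j$ and $j-2\tau\omega_{j,\tau}$. On the disc
$|E-E_{j,\tau}|\le1/10$ these roots move by less than $1/4$. Thus
\begin{equation}\label{eq:gap}
 |\Lambda_l(E)|\ge c|l-j|\,|l-j'|\ge c\sqrt j\qquad(l\ne j,j').
\end{equation}
Let $G(E)$ be the inverse of the compression of $\cM(E)$ to these
modes, extended by zero. For $l,l'\in\{j,j'\}$ define
\[
 \Phi_l=e_l-GVe_l,\qquad
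 M_{l'l}=\Lambda_l\delta_{l'l}+\widehat{V\Phi_l}(l').
\]
Multiplication by $V$ has norm at most $\|V\|_s$ for the norm
$f\mapsto\|e_{-l}f\|_s$. Whenever $\|V\|_s\le c\sqrt j$, the Neumann
series therefore gives
\begin{equation}\label{eq:LS}
 \|e_{-l}\Phi_l-1\|_s\le\frac{C\|V\|_s}{\sqrt j},\qquad
 |M_{l'l}-\Lambda_l\delta_{l'l}-\widehat V(l'-l)|
 \le\frac{C\|V\|_s^2}{\sqrt j}e^{-s|l'-l|}.
\end{equation}
The matrix $M$ is the Schur complement of $\cM$, and
\begin{equation}\label{eq:inv}
 \cM(E)^{-1}=G(E)+\sum_{l,l'}(M^{-1})_{ll'}
 \bigl(\,\cdot\,,\Phi_{l'}(\overline E)\bigr)\Phi_l(E).
\end{equation}
All these eliminations are holomorphic in $E$. So the eigenvalues of
$A_0/v$ in the disc, with algebraic multiplicity, are the zeros of
$\det M$.

By \eqref{eq:LS} and Rouch\'e's theorem, $M_{jj}$ has one zero $E_*$ in
the disc, and it is real. Near it $|M_{jj}|\asymp\sqrt j\,|E-E_*|$ and
$|\partial_EM_{j'j'}|\le C\sqrt j$. Put $\delta=M_{j'j'}(E_*)$. Then
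\begin{equation}\label{eq:delta}
 E_*=E_{j,\tau}+O(\|V\|_0^2/j),\qquad
 \delta=n(n-2\omega_{j,\tau})+O(\|V\|_0^2/\sqrt j).
\end{equation}
In (S), \eqref{eq:const} gives
$2\omega_{j,\tau}=2\sqrt j-\tau+(\sqrt j-\tau)\ep^2+O(\sqrt j\ep^4)$.
For nonsquare $j$, the distance of $2\sqrt j$ from $\frac12\mathbb Z$
is at least $c/\sqrt j$. So for every $j$ the index $j'\ge0$ is the
integer nearest to $(w-1)^2$, independently of $\ep$, and
\begin{equation}\label{eq:deltaS}
 |\delta|\ge c\quad(j\text{ nonsquare}),\qquad
 \delta=-n(m-\tau)\ep^2\bigl(1+O(\ep^2)\bigr)\quad(j=m^2).
\end{equation}
Put $\delta_0=\ep^2$ in (S) and $\delta_0=\exp(-j^{1/3})$ in (H). A
label in (H) is \emph{exceptional} if
\begin{equation}\label{eq:exc}
 |\delta|<\exp(-j^{1/3}).
\end{equation}
The off-diagonal entries of $M$ are $O(\ep^4)$ in (S) and
$O(e^{-s_0n})$ in (H). In both cases they are $o(\delta_0)$.

Suppose the label is not exceptional, and let $r=c\delta_0/\sqrt j$
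with $c$ small. Then $|M_{j'j'}|\ge|\delta|/2$ for $|E-E_*|\le2r$. By
Rouch\'e's theorem $\det M$ has exactly one zero $E_0$ there. It is
real, and
\begin{equation}\label{eq:E0}
 |E_0-E_*|\le\frac{C\,|M_{jj'}M_{j'j}|(E_0)}{\sqrt j\,|\delta|}=o(r).
\end{equation}
We set $\lambda_{\to,j,\tau}=-vE_0$. The eigenfunction is
\begin{equation}\label{eq:p}
 p=\cU_{E_0}u,\qquad u=\Phi_j+x\Phi_{j'},\qquad
 x=-M_{j'j}(E_0)/M_{j'j'}(E_0).
\end{equation}
On the circle $\mathcal C=\{|E-E_0|=r\}$ one has
$\|M^{-1}\|\le C/\delta_0$.

For an exceptional label take instead
$\mathcal C=\{|E-E_*|=\delta_0\}$. In (H) we have
$\partial_EM_{j'j'}=2wd+O(1)$. So both diagonal entries have one zero
inside $\mathcal C$ and modulus at least $c\sqrt j\,\delta_0$ on it.
Hence $\det M$ has two zeros inside, and again
$\|M^{-1}\|\le C/\delta_0$ on $\mathcal C$.

\subsection{The comparison identity}
In (H) put $K_\flat=0$ and $\eta=C/j$. In (S) put $\eta=CL^C\ep^{1/2}$
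and let $K_\flat$ be the diagonal operator on $\ell^2$ with entries
$2k/((j-w+k)^2+k)$. In both cases $0\le K_\flat\le2/3$.

\begin{proposition}\label{prop:BS}
The operators $A_0/v$ and $A_1/v$ have the same number of eigenvalues
inside $\mathcal C$. If the label is not exceptional, the corresponding
physical frequency is simple and real, and
\begin{equation}\label{eq:BS}
 \lambda_{j,\tau}-\lambda_{\to,j,\tau}
 =\frac{vd}{2w}\bigl((1-K_\flat)^{-1}Bp,Bp\bigr)\bigl(1+O(\eta)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $K(E)=B\cL_0(E)^{-1}B^*=d^2B\cU_E\cM(E)^{-1}(B\cU_{\overline E})^*$.
We first show that
\begin{equation}\label{eq:K}
 \|K(E)-K_\flat\|\le\eta\qquad(E\in\mathcal C).
\end{equation}

Consider (H). Interpolation between $L^2$ and $H^1$ gives
$\|B\cU_Ef\|\le C\|(j+|D|)^{1/2}f\|_{L^2}$. On $\Im z=s_0$ we have
$|\cU_Ee_l|\le C\exp(-s_0\Re E+Cs_0|l-E|)$. Moving the contour in
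\eqref{eq:B} to this line gives $\|B\cU_Ee_l\|\le Ce^{-cj}$ for
$|l-j|\le c_1j$, with $c_1$ small. For the other $l$ one has
$|\Lambda_l|\ge c(j+|l|)^2$. Thus $B\cU_E|\Lambda|^{-1/2}$ has norm
$O(j^{-1/2})$ on the modes $l\ne j,j'$. By \eqref{eq:gap},
$|\Lambda|^{1/2}G|\Lambda|^{1/2}$ is uniformly bounded. So the term $G$
in \eqref{eq:inv} contributes $O(1/j)$ to $K$. The same bounds and
\eqref{eq:LS} give $\|B\cU_E\Phi_l\|\le Ce^{-cj}$, so the other term
contributes $O(e^{-cj}/\delta_0)$.

Consider (S), and let $B_\flat$ be the map $B$ at $\ep=0$. The map
$f\mapsto(\cU_Ef)\circ F-f$ has norm $\lesssim\ep$ from $H^1$ to $L^2$
and $\lesssim1$ on $H^1$. By interpolation
$\|B\cU_E-B_\flat\|_{H^1\to\ell^2}\lesssim\ep^{1/2}$. From $H^{-1}$ to
$H^1$, the operator $G$ has norm $\lesssim1$. It differs by
$\lesssim\ep^2$ from the multiplier $((l-j+w)^2-l)^{-1}$ on the modes
$l\ne j,j'$. As $j'\ge0$, its contribution to $K$ is $K_\flat+O(\eta)$.
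Next, $\cU_E\Phi_l=e_l+O(L^C\ep^3)$ in $H^1$, and $Be_0=0$. Integration
over $|t|=1$ gives $|(Be_l)_k|\le C\sqrt k\,\ep^l(3\ep)^k$. Hence
$\|B\cU_E\Phi_l\|\lesssim\ep^2$, and the other term is
$\lesssim\ep^4/\delta_0=\ep^2$. This proves \eqref{eq:K}.

Where $\cL_0(E)$ is invertible, $\cL_\alpha(E)$ is invertible exactly
when $1-\alpha K(E)$ is. By \eqref{eq:K}, $\mathcal C$ lies in the
resolvent set of $A_\alpha/v$ for $0\le\alpha\le1$. The rank of the
Riesz projection is therefore constant. If it is one, the eigenvalue is
real by symmetry.

In that case put $f=Bp$. Inside $\mathcal C$,
\[
 K(E)=\frac{(\,\cdot\,,f)f}{\nu(E-E_0)}+K_r(E),\qquad
 \nu=(\partial_E\cL_0(E_0)p,p)=d^{-2}(\partial_E\cM(E_0)u,u),
\]
with $K_r$ holomorphic. Integrating \eqref{eq:K} over $\mathcal C$
gives $\|f\|^2/|\nu|\le r\eta$. Hence $\|K_r-K_\flat\|\le2\eta$ on
$\mathcal C$, and inside it by the maximum principle. The equation
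\[
 E-E_0=\nu^{-1}\bigl((1-K_r(E))^{-1}f,f\bigr)
\]
has right side $O(r\eta)$, so it has one root inside $\mathcal C$. If
$f\ne0$, this root differs from $E_0$ and $1-K$ is singular there. If
$f=0$, the root is $E_0$ and $\cL_1(E_0)p=0$. In both cases it is the
eigenvalue of $A_1/v$.

Finally
$\partial_E\cM(E_0)=-2\tau d\sqrt{j+c_0}-2(D-j)+2(E_0-E_{j,\tau})$.
The function $e_{-j}u-1$ has mean zero. Its $H^1$ norm is
$\lesssim\ep^2$ in (S) and $O(j^{-1/2})$ in (H). Thus
$\nu=-(2w/d)(1+O(\eta))$, which gives \eqref{eq:BS}.
\end{proof}

\section{Square indices and the uniform series}\label{sec:small}
Define $f_l\in\ell^2$ by $(f_l)_k=-\sqrt{2/k}\,\gamma_{l,k}\,\ep^{l+k}$.

\begin{lemma}\label{lem:coef}
Let $1\le l\le L^4$ and $p=e^{ilz}(1+g)$, where $g$ is periodic and
holomorphic with $|g|\lesssim\ep^{1/2}$ on $0\le\Im z\le s_T$. Then
$\|Bp-f_l\|\lesssim\ep^{1/2}\|f_l\|$. Moreover
$\|f_l\|\lesssim(\ep/t_\ep)^l$, and the reverse bound holds if
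$l\ge L^2$.
\end{lemma}
\begin{proof}
In \eqref{eq:B} replace $p$, $y'$, $e^{iy}$ by $(\ep/t)^l$, $1-t$,
$\ep e^t/t$. The constant term of $(\ep/t)^{l+k}(1-t)e^{kt}$ is
$-\gamma_{l,k}\ep^{l+k}/k$, so this replacement gives $(f_l)_k$.
Integrate over $|t|=R\in[1,T]$. For $k\le l$, Lemma~\ref{lem:wide} gives
\begin{equation}\label{eq:err}
 |(Bp-f_l)_k|\lesssim\ep^{1/2}(\ep/R)^{l+k}e^{kR}.
\end{equation}
Let $e^{\phi(k)}$ be the minimum of $(\ep/R)^{l+k}e^{kR}$ over $R>0$.
It is attained at $R_k=1+l/k$. The function $\phi$ is concave, with
$\phi'(k)=R_k-\log R_k-L$. By Stirling's formula,
$e^{\phi(k)}\lesssim|(f_l)_k|\lesssim e^{\phi(k)}$ for integers
$k\le l$.

If $k\le l$ and $R_k\le T$, take $R=R_k$ in \eqref{eq:err}. If $R_k>T$,
then $1\le k<k_T:=l/(T-1)$, and we take $R=T$. The bound then increases
with $k$, so it is at most $\ep^{1/2}e^{\phi(k_T)}$. Since $k_T>1$ and
$\frac32\log2>1$,
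\[
 \phi(k_T+1)-\phi(k_T)\ge l\log(1+1/k_T)-\log T-L
 \ge(T-1)\log2-\log T-L>0 .
\]
By concavity $\phi(k_T)\le\phi(\lceil k_T\rceil)$. Thus every error
with $k\le l$ is $\lesssim\ep^{1/2}\|f_l\|$. For $k>l$, the circle
$R=2=R_l$ bounds both $|(Bp)_k|$ and $|(f_l)_k|$ by
$C\sqrt k\,e^{\phi(l)}(4\ep)^{k-l}$. Summation proves the first claim.

The maximum of $e^\phi$ is $(\ep/t_\ep)^l$, attained at
$k_*=l/(t_\ep-1)$. This gives the upper bound. If $l\ge L^2$, then
$|\phi''|\le l/k_*^2\le2$ on $[k_*,\infty)$, and the entry
$\lceil k_*\rceil$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:index} and~\ref{thm:series}]
We work in (S). By Lemma~\ref{lem:V} and \eqref{eq:LS} with
$s=s_{T+1}$,
\[
 \cU_{E_0}\Phi_l=e^{ilz}\bigl(1+O(L^C\ep^{1/2})\bigr)
 \qquad(|\Im z|\le s_T,\quad l=j,j').
\]
If $j$ is not a square, then $|x|\lesssim\ep^{1/2}e^{-ns_T}$ in
\eqref{eq:p}. If $j$ is a square and $\tau=-1$, then $j'>j$ and
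$|x|\le C\ep^2$. In both cases Lemma~\ref{lem:coef} applies to $p$ with
$l=j$. We then put $f=f_j$.

Now let $j=m^2$ and $\tau=+1$, so that $n=2m-1$, $j'=(m-1)^2\ge1$ and
$(n^2-1)/4=m(m-1)$. By \eqref{eq:E0}, $M_{j'j'}(E_0)=\delta+O(\ep^6)$.
Combining \eqref{eq:Vn}, \eqref{eq:LS} and \eqref{eq:deltaS}, and using
$1/n!\le e^RR^{-n}$, we find
\begin{equation}\label{eq:x}
 |x-x_0|\lesssim\ep^{n+2}e^{2R}R^{-n}\quad(1\le R\le T),\qquad
 x_0=\frac{m\,\ep^n}{n\cdot n!}.
\end{equation}
Put $f=f_j+x_0f_{j'}$. All entries of both summands are negative, so
$\|f\|\ge\max(\|f_j\|,x_0\|f_{j'}\|)$. If $n\le2.8L$, take $R=n/2$ in
\eqref{eq:x}. This gives
\[
 |x-x_0|\lesssim\ep^22^nx_0\le\ep^{0.059}x_0 .
\]
If $n>2.8L$, then $j\ge L^2$. Take $R=1.4L$ and use the last part of
Lemma~\ref{lem:coef}. Since $2.8\log1.4>0.94$ and $t_\ep/L\to1$,
\[
 |x-x_0|\,\|f_{j'}\|\lesssim
 \ep^{-0.8}\Bigl(\frac{t_\ep}{1.4L}\Bigr)^{2.8L}\|f_j\|
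 \le\ep^{0.1}\|f_j\| .
\]
Now apply Lemma~\ref{lem:coef} separately to $\cU_{E_0}\Phi_j$ and
$\cU_{E_0}\Phi_{j'}$.

In every case $\|Bp-f\|\le C\ep^{1/20}\|f\|$, and the $k$th entry of
$f$ is $-\sqrt{2/k}\,\Gamma_k\ep^{j+k}$. Substitution in \eqref{eq:BS}
gives the formula of Theorem~\ref{thm:series}. For each label, the two
frequencies constructed are simple, real and continuous in $\ep$
throughout (S).

It remains to identify them as analytic branches. Fix the label. By
\eqref{eq:Ej}, \eqref{eq:const}, \eqref{eq:delta} and \eqref{eq:E0},
both frequencies equal $-j+w+j\ep^2/2+O_j(\ep^4)$. For nonsquare $j$
the flat eigenvalue is simple, so they are even and analytic by (F1).
For the labels $(m^2,+)$ and $((m-1)^2,-)$ the flat eigenvalue is
double. On the range of its Riesz projection, either operator has a
characteristic polynomial with even analytic coefficients. By the
expansion just obtained, the discriminant is
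$\frac14(2m-1)^2\ep^4(1+O(\ep^2))$. It has an even analytic square
root, so both branches are even and analytic. The first term of
\eqref{eq:S} is $C_{j,\tau}\ep^{2j+2}$. It is therefore the first
Taylor term of the difference, and evenness gives \eqref{eq:HC}.
\end{proof}

\section{Large indices}\label{sec:large}
\subsection{The contribution of the return point}
We work in (H) at a nonexceptional label. Write $E=E_0$,
$\rho_*=\rho(i\sigma)$ and $\vartheta=e^{-\rho_*/\chi}\in(0,1)$.

\begin{proposition}\label{prop:saddle}
As $j\to\infty$ in \textup{(H)}, uniformly for small waves,
\begin{equation}\label{eq:general}
 \lambda_{j,\tau}-\lambda_{\to,j,\tau}\sim
 \frac{\tau vd}{4\sqrt{\pi\chi}}\Bigl\{(1+\vartheta)|p(i\sigma)|^2
 +(1-\vartheta)\frac{|(D-E)p(i\sigma)|^2}{\rho_*E}\Bigr\}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:BS} we have to evaluate $\|Bp\|^2$. Put $m_*=-h'(\sigma)$
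and $\psi(x)=y(i\sigma+x)/m_*$. By Lemma~\ref{lem:crest} and
Proposition~\ref{prop:return},
\[
 \psi(x)=-x+\tfrac i2\chi x^2+O(x^3),\qquad
 \Im\psi(x)\ge cx^2\quad(-\pi\le x\le\pi).
\]
The periodic functions $\psi'$ and $\rho(i\sigma+\cdot)$ are bounded on
a strip about $\mathbb R$, and $m_*/\sqrt E\to0$. These facts are
uniform for small waves. Indeed Lemma~\ref{lem:wide} and
\eqref{eq:sigma} give $m_*\sim L<j^{1/4}$, and
\begin{equation}\label{eq:psi}
 \psi(x)=i(1-e^{-ix})+O(1/L),\qquad\rho(i\sigma+x)=1+o(1)
\end{equation}
for $|\Re x|\le4$ and $|\Im x|\le1/4$.

Let $g=e^{-iEz}p$. The equation $\cL_0(E)p=0$ says that
$\mathbf g=(g,\,g'/(\rho\sqrt E))$ solves
\begin{equation}\label{eq:g}
 \mathbf g'=\begin{pmatrix}0&\sqrt E\rho\\-\sqrt E&i\rho\end{pmatrix}
 \mathbf g .
\end{equation}
So $p$ continues to every strip to which $\rho$ does. By homogeneity we
may compute $\|Bp\|^2$ with $|\mathbf g(i\sigma)|=1$. Then
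$|g(i\sigma+x)|\le e^{C\sqrt E|x|}$, and locally uniformly in
$\mathsf x\in\mathbb C$
\[
 g\Bigl(i\sigma+\frac{\mathsf x}{\sqrt E}\Bigr)
 =\mathfrak g(\mathsf x)+o(1),\qquad
 \mathfrak g(\mathsf x)=g(i\sigma)\cos(\sqrt{\rho_*}\,\mathsf x)
 +\frac{g'(i\sigma)}{\sqrt{\rho_*E}}\sin(\sqrt{\rho_*}\,\mathsf x).
\]
Move the contour in \eqref{eq:B} to $\Im z=\sigma$. With
$\mathsf k=km_*$ and $\varphi(x)=Ex+\mathsf k\psi(x)$,
\begin{gather}
 \|Bp\|^2=\frac{\sqrt E\,e^{-2\sigma E}}{2\pi^2}
 \sum_{k\ge1}\frac{m_*}{\sqrt E}\,\frac{\mathsf k}E\,|J_k|^2,
 \label{eq:sum}\\
 J_k=\sqrt E\int_{-\pi}^{\pi}g(i\sigma+x)\psi'(x)e^{i\varphi(x)}\,dx .
 \notag
\end{gather}

The integrand is periodic. Deform the contour to
$\tilde x=x+ic_2\beta(x)$, where $\beta=\Re\varphi'/(E+\mathsf k)$ and
$c_2>0$ is small and fixed. The periodic functions $\beta,\beta'$ are
uniformly bounded. Taylor's formula gives
\[
 \Im\varphi(\tilde x)\ge c\,\mathsf kx^2+\tfrac12c_2(E+\mathsf k)\beta^2 .
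\]
Since $(E+\mathsf k)\beta=E-\mathsf k+O(\mathsf k|x|)$, the right side
is at least $c(E-\mathsf k)^2/(E+\mathsf k)$. If $\mathsf k\le E/2$,
this in turn is at least $cE$. Hence, for all $k$,
\[
 \Im\varphi(\tilde x)\ge cE|\tilde x|^2+\frac{c\,\xi_k^2}{2+|\xi_k|},
 \qquad\xi_k=\frac{\mathsf k-E}{\sqrt E}.
\]
It follows that $|J_k|\le Ce^{-c|\xi_k|}$. For bounded $\xi_k$,
substitute $\mathsf x=\sqrt E\tilde x$, use dominated convergence, and
move the limiting horizontal contour back to $\mathbb R$. This gives
\[
 J_k=-\int_{\mathbb R}\mathfrak g(\mathsf x)
 e^{-i\xi_k\mathsf x-\chi\mathsf x^2/2}\,d\mathsf x+o(1).
\]
The sum in \eqref{eq:sum} is a Riemann sum in $\xi$ of mesh
$m_*/\sqrt E\to0$, with uniformly small tails. By Plancherel's theorem,
\[
 \|Bp\|^2=\frac{\sqrt E\,e^{-2\sigma E}}\pi
 \Bigl(\int_{\mathbb R}|\mathfrak g|^2e^{-\chi\mathsf x^2}d\mathsf x
 +o(1)\Bigr).
\]
The integral equals
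$\frac12\sqrt{\pi/\chi}\,\{(1+\vartheta)|g(i\sigma)|^2
+(1-\vartheta)|g'(i\sigma)|^2/(\rho_*E)\}$, which is bounded below.
This proves \eqref{eq:general}.
\end{proof}

\subsection{The exponent and the prefactor}
\begin{proof}[Proof of Theorem~\ref{thm:amp}]
At an exceptional label \eqref{eq:delta} gives
$|n-2\omega_{j,\tau}|\le C/j$. Consecutive values of $2\omega_{j,\tau}$
differ by $(d+o(1))/\sqrt j$. So each large $n$ accounts for at most one
exceptional label of each sign, which proves the count. For the other
labels, Section~\ref{sec:red} gives the two frequencies and their
position. By \eqref{eq:LS} and \eqref{eq:p},
\begin{equation}\label{eq:u}
 \|e_{-j}u-1\|_{s_0/2}=O(j^{-1/2}).
\end{equation}
Hence $|\mathbf g(0)|\asymp1$. Gronwall's inequality for \eqref{eq:g},
used in both directions, gives $|\mathbf g(i\sigma)|=e^{O(\sqrt j)}$.
Now \eqref{eq:general} implies \eqref{eq:rate}.

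Since $\rho>0$ on $[0,i\sigma]$, the transformation \eqref{eq:U}
continues along that segment. We have $\theta(i\sigma)=i\Theta$ with
$\Theta=\sigma+\sigma_1/d$. Suppose that
\begin{equation}\label{eq:pure}
 u=e^{-j\Theta}(1+o(1)),\qquad(D-j)u=o(\sqrt j)\,e^{-j\Theta}
 \qquad\text{at }\theta=i\Theta .
\end{equation}
Then $(D-E)p=w\sqrt{\rho_*}\,p\,(1+o(1))$ at $i\sigma$, so the braces in
\eqref{eq:general} are asymptotic to $2|p(i\sigma)|^2$. Since
$E-j+\mu/2=-wd+d^2/2+o(1)$, formula \eqref{eq:U} gives
\[
 |p(i\sigma)|^2\sim\frac{\sqrt{\rho_*}}d
 \exp(-2\sigma j-2\sigma_1w+d\sigma_1-\sigma_2).
\]
Thus \eqref{eq:pure} implies \eqref{eq:full}.

Let $\tau=-1$ and $\omega=\omega(E)$, so that
$E+\mu/2-j=\omega+O(1/j)$. The function
$\tilde u(s)=e^{(E+\mu/2)s}u(is)$ solves
$\tilde u''=(\omega^2-V(is))\tilde u$ on $[0,\Theta]$. By \eqref{eq:u},
$\tilde u(0)$ and $\tilde u'(0)/\omega$ tend to $1$. Variation of
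constants gives
\[
 \tilde u(s)=e^{\omega s}(1+o(1))
 -\frac1\omega\int_0^s\sinh\bigl(\omega(s-s')\bigr)V(is')\tilde u(s')\,ds' .
\]
By Gronwall's inequality, $e^{-\omega s}\tilde u$ tends to $1$
uniformly on $[0,\Theta]$. The corresponding formula for $\tilde u'$
gives the same limit for $e^{-\omega s}\tilde u'/\omega$. This is
\eqref{eq:pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
For small waves $\|V\|_{s_T}\le1$. So \eqref{eq:LS} holds with $s=s_T$,
and $|x|\le Ce^{-ns_T}/\delta_0$ in \eqref{eq:p}. Therefore
\[
 \|e_{-j}u-1\|_{s_T-1/10}\le Cj^{-1/2}+C\exp(j^{1/3}-n/10).
\]
Lemma~\ref{lem:V} with $R=\ep e^\sigma$ gives
$|\sigma_1|+|\sigma_2|\lesssim\ep$, and \eqref{eq:sigma} then gives
$\Theta\le s_T-1/5$. So \eqref{eq:pure} holds uniformly for both signs,
and \eqref{eq:full} follows. By \eqref{eq:psi}, $\chi$ and
$\kappa(i\sigma)$ tend to $1$, which gives the limit of $\mathcal A$.

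For the measure estimate fix $j,\tau,n$. By \eqref{eq:const} and (F2),
$\partial_\ep\omega_{j,\tau}\asymp\ep\sqrt j$. The amplitudes with
$|n-2\omega_{j,\tau}|\le1/2$ thus form an interval. About each point
$\ep$ of it, the construction of $\delta$ and the bound
\eqref{eq:delta} extend holomorphically to a disc of radius
$c\ep/\sqrt j$, because \eqref{eq:gap} persists there. By Cauchy's
estimate, the remainder in the formula for $\delta$ has derivative
$O(\ep^7)$. Hence $\partial_\ep\delta\le-c\ep j$ on the interval.

For each $j$ there are $O(\sqrt j)$ values of $n$. So the amplitudes in
$[\ep/2,\ep]$ at which $(j,\tau)$ is exceptional have measure at most
$C\ep^{-1}\exp(-j^{1/3})$. The Borel--Cantelli lemma gives the
statement on almost every amplitude. Summing over $j>L^4$ and then over
dyadic intervals gives the last bound.
\end{proof}

\section{Consequences and a coefficient check}\label{sec:cons}
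\begin{proof}[Proof of Corollary~\ref{cor:range}]
Suppose $j\le L^4$. The last fraction in \eqref{eq:S} lies in $[1,3]$,
and
\[
 \frac{\gamma_{j,k+1}}{\gamma_{j,k}}
 =\Bigl(1+\frac1k\Bigr)^{j+k}\frac{k+1}{j+k+1}\le C\frac{2^j}j,
 \qquad\frac{\gamma_{j,2}}{\gamma_{j,1}}=\frac{2^{j+2}}{j+2}.
\]
All terms of \eqref{eq:S} have the same sign. So the series is
asymptotic to its first term exactly when $2^j\ep/j\to0$. If $j>L^4$,
Theorem~\ref{thm:unif} bounds the modulus of the difference below by
$(\ep/(2L))^{2j}$. Its ratio to $C_{j,\tau}\ep^{2j+2}$ then tends to
infinity, as does $2^j\ep/j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
We claim that $|\lambda_{j,\tau}+vE_*|\le C\ep^8$ for all $j\ge3$. In
(H) the left side is at most $C\exp(-L^{4/3})$, whether or not the label
is exceptional. In (S) use \eqref{eq:E0} and \eqref{eq:deltaS}. The
off-diagonal entries of $M$ are $O(\ep^4)$. At squares $n\ge3$, and they
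are $O(\ep^5)$ by \eqref{eq:Vn} and \eqref{eq:LS}. So
$E_0-E_*=O(\ep^8)$. The bound $\gamma_{l,k}\le l\,2^{-l-k}e^{2k}$ gives
$|S_{j,\tau}|\le C\ep^{2j+2}$, and the claim follows.

By \eqref{eq:Ej}, \eqref{eq:const} and \eqref{eq:delta}, uniformly in
$j\ge3$,
\[
 \lambda_{j,\tau}=-jv+wvd+\tfrac14\ep^6+O(\ep^8).
\]
The first two terms cancel in the stated combination. What remains is
$-\frac34\ep^6+O(\ep^8)=-6I^3+O(I^4)$.
\end{proof}

\begin{remark}[A check of the coefficients]
The following formal computation is not used in the proofs. At Floquet
exponent $1/4$, the modes $l=9/4$ and $l'=1/4$ collide at $E=3/4$, and
the first negative index is $-k=-3/4$. Our formulas predict a coupling
of order $\ep^4$ with coefficient
\[
 \frac{2^2-1}{4\cdot2!}-\frac2k\,\gamma_{l,k}\gamma_{l',k}\,
 \frac{(E+k)^2+k}{(E+k)^2-k}=\frac38-\frac{81}{512}=\frac{111}{512}.
\]
Division by $|\partial_E\Lambda_l\,\partial_E\Lambda_{l'}|^{1/2}=\sqrt3$
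gives $37\sqrt3/512$. This is the coefficient found for the first isola
in \cite{BMV} by a different method.
\end{remark}

\appendix
\section{The first return to the real axis}\label{sec:app}
Eliminating $z$ from \eqref{eq:sys} gives
\begin{equation}\label{eq:abel}
 \frac{dQ}{dy}=i\Bigl(\frac WQ-\frac U{c_s}\Bigr).
\end{equation}
Along vertical lines, with $h=\Im y$, this reads $dQ/dh=U/c_s-W/Q$.
Since $(Q^2)'=2i(W-QU/c_s)$, a solution continues along any path of
finite length in $\Im y\ge0$ unless it tends to zero.

\begin{lemma}\label{lem:axis}
A solution of \eqref{eq:abel} with $Q(0)<0$ continues to all real
$y<0$, and $\Im Q>0$ there.
\end{lemma}
\begin{proof}
Put $r=Q/b=r_1+ir_2$ and $\mathsf m=Y'/X'$, and let a dot now denote
$-(c_sb/X')\partial_y$. Both $Q$ and $b$ solve \eqref{eq:abel}. Also
$U=X'(1-i\mathsf m)$ and $c_sW/b=X'(1+i\mathsf m)$. Hence
\[
 \dot r=i+\mathsf m+\frac{\mathsf m-i}r-2\mathsf m r .
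\]
Consider the region $\{r_2>0,\ r_2>2r_1,\ r_1<1/2\}$. Because
$|\mathsf m|<11/18$, the field points strictly inward on its three sides:
\begin{align*}
 \dot r_2&=1-1/r_1>0&&(r_2=0,\ r_1<0),\\
 \dot r_1&=(\mathsf m/2-r_2)/|r|^2<0&&(r_1=\tfrac12,\ r_2\ge1),\\
 \dot r_2-2\dot r_1&=1-2\mathsf m+\frac{3-4\mathsf m}{5r_1}
 \ge\frac{11-18\mathsf m}5>0&&(r_2=2r_1,\ 0<r_1\le\tfrac12).
\end{align*}
So $r$ enters the region and can leave it only by tending to $0$. Near
$0$ the derivative of $r^2$ is $2(\mathsf m-i)+O(|r|)$. Just before
reaching $0$ we would therefore have $\Im r^2>0$ and
$\Re r^2>-\frac{11}{18}\Im r^2$. But in the region, $\Im r^2>0$ implies
$\Re r^2<-\frac34\Im r^2$. This is a contradiction.
\end{proof}

For $H>0$, the solution of \eqref{eq:sys} through $(iH,0)$ makes $Q$ a
holomorphic function of $(y-iH)^{1/2}$ near $iH$, with
$Q^2\sim2iW(iH)(y-iH)$. On the left half of a small disc about $iH$,
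let $Q_H$ be the determination that is negative below $iH$. It has
positive imaginary part above $iH$. Let
$\Pi=\{\Re y\le0,\ \Im y\ge0\}$.

\begin{lemma}\label{lem:quad}
For every $H>0$, $Q_H$ continues holomorphically and without zeros to
$\Pi\setminus\{iH\}$.
\end{lemma}
\begin{proof}
Write $\zeta=y-iH$.

\emph{The boundary.} Going down from $iH$ to $0$, the solution is real
and decreases. Lemma~\ref{lem:axis} continues it along the negative real
axis. Going up from $iH$, we have $d\log\Im Q/dh=W/|Q|^2>0$. So $Q_H$
continues without zeros along $\partial\Pi\setminus\{iH\}$. As
$h\to\infty$, either $\Im Q\to\infty$, or $|Q|^{-2}$ is integrable.
Since $Q$ is Lipschitz for large $h$, both cases give $|Q|\to\infty$.
Hence $Q_H(ih)/h\to1/c_s$.

\emph{The far field.} Suppose that
\begin{equation}\label{eq:far}
 |c_sQ_H+i\zeta|<R/4\qquad\text{at }\zeta=iR .
\end{equation}
Continue from that point along the arc $|\zeta|=R$ in $\Pi$, and then
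outward along rays. The derivative of $c_sQ+i\zeta$ is
$ic_sW/Q-i(U-1)$, and $U-1$ has a bounded primitive. As long as
$|c_sQ+i\zeta|\le|\zeta|/2$, the change in $c_sQ+i\zeta$ is at most
$C+C\log(|\zeta|/R)$. This is less than $|\zeta|/4$ if $R\ge R_1$, where
$R_1$ does not depend on $H$. So the inequality persists. For each
$H_0$, the boundary step gives an $R\ge R_1$ for which \eqref{eq:far}
holds at all $H$ near $H_0$. For those $H$, only the part of $\Pi$ with
$|\zeta|\le R$ is in question.

\emph{Continuation in $H$.} The set of $H$ for which the lemma holds is
open, by continuous dependence along segments from $iH$. To see that it
is closed, let good values $H_k$ tend to $H_0>0$, and fix a small
$r_0>0$. On the boundary of $\{y\in\Pi:r_0\le|y-iH_k|\le R\}$, the
moduli $|Q_{H_k}|$ are bounded above and below uniformly in $k$. This
follows from the local form, the far-field bound, and continuous
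dependence along $\partial\Pi$. The maximum principle for $Q_{H_k}$ and
$1/Q_{H_k}$ gives the same bounds inside. So $Q_{H_0}$ continues without
zeros along every segment from $iH_0$.

It remains to find one good value. As $H\to\infty$, the coefficients
$U(iH+\zeta)$ and $W(iH+\zeta)$ tend to $1$ locally uniformly. The
limiting equation is solved by
\[
 \zeta=ic_s\bigl(Q+c_s\log(1-Q/c_s)\bigr).
\]
This is the Schwarz--Christoffel map of $\Im Q>0$ onto
$\{\Re\zeta<\pi c_s^2\}$, slit along the negative imaginary axis. On
$\Re\zeta\le0$ its inverse vanishes only at $0$, and $c_sQ\sim-i\zeta$
at infinity. Choose $R\ge R_1$ so that this inverse satisfies
\eqref{eq:far}. Continuous dependence on $|\zeta|\le R$ shows that all
large $H$ are good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
Start from $Q=b$ on $(0,\pi)$ and integrate \eqref{eq:abel} upward. Here
$U$ lies in the open first quadrant and $W$ in the open fourth. So
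$d\Im Q/dh>0$ when $Q>0$, and $d\Re Q/dh>0$ when $Q\in i\mathbb R_+$.
Also $d\Im Q^2/dh>0$ when $Q$ is small. Thus $Q$ stays in the first
quadrant and does not tend to zero. It is holomorphic on the half-strip
$0<\Re y<\pi$.

On $\Re y=\pi$, the function $N=Q-c_sW^2$ satisfies
$dN/dh=UN/(c_sQ)-2c_sW\partial_hW$. By \eqref{eq:mono} it is positive,
so $Q>0$ on that edge. On $[0,ih_c)$ we have $Q>0$ by the proof of
Lemma~\ref{lem:crest}. Near $ih_c$ the solution is parametrized by $z$
near $is_c$ with $\Re z\ge0$. It therefore agrees with $Q_{h_c}$ just
above $ih_c$, and along all of $(ih_c,i\infty)$ by continuous
dependence. With Lemma~\ref{lem:quad} we obtain a holomorphic solution
without zeros on the simply connected domain
\[
 \mathcal D=\{\Re y<\pi,\ \Im y>0\}\setminus(0,ih_c].
\]

The map $F=\int v\,dy/Q$ extends to $\mathcal D$. It is continuous up to
the boundary when the two sides of the slit are distinguished. Its
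boundary values are real on $[0,\pi]$, have real part $\pi$ on
$\Re y=\pi$, and fill $[0,i\sigma]$ along the slit. On the negative real
axis, Lemma~\ref{lem:axis} gives
\[
 \Im F(y)=\sigma+\int_y^0\frac{v\Im Q}{|Q|^2}>\sigma .
\]
So no boundary value lies in $\{0<\Re z<\pi,\ 0<\Im z\le\sigma\}$.

For $0<x<\pi$, solve $v\,dy/ds=iQ(y)$ from the real point $y(x)$. Along
this curve $F=x+is$, and $(y,Q)$ solves \eqref{eq:sys}. By linear growth
the curve does not escape to infinity in finite time. By the preceding
paragraph it does not reach $\partial\mathcal D$ for $0<s\le\sigma$.
Hence $\Im y(x+is)>0$ for these $s$. The same holds at $x=\pi$, where
$Q>0$, and Lemma~\ref{lem:crest} covers $x=0$.

By symmetry and periodicity, \eqref{eq:sys} is solvable along every
segment $[x,x+i\sigma]$. Analytic dependence gives the holomorphic
extension of $y$, and \eqref{eq:kappa} gives that of $\kappa$. Finally,
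$\Im y(x+i\sigma)$ is positive for $0<|x|\le\pi$, and it equals
$-h''(\sigma)x^2/2+O(x^4)$ near zero.
\end{proof}

\end{document}
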